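\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,longtable}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}

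\title{Automorphism Groups of Stable Cubic Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The automorphism groups of smooth cubic fourfolds were classified by Fu--Zheng when the symplectic coinvariant lattice has rank at least $15$, and by Fu--Wang--Zheng in general. We extend the classification to all GIT stable cubic fourfolds, which include those with ADE singularities. We determine every automorphism group together with its symplectic subgroup, with no restriction on the rank. In rank at least $15$ there are exactly $23$ new pairs. The possible non-symplectic indices are $1,\dots,18,20,21,22,24,30,32,36,48$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\emph{Notation}:
\begin{enumerate}
\item Finite groups are named as in \cite{FZ}. In particular, $D_n$ has order $n$. We put $V=C_2^2$, write $M_{16}$ for the modular group of order $16$, and use $\circ$ for central products.
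\item If $G\triangleleft M$ and $M/G\cong C_e$ with $e\mid m$, then $M[m]$ is the fibre product $M\times_{C_e}C_m$. It contains $G$ with quotient $C_m$, and $G[m]=G\times C_m$.
\item Simple singularities are denoted by $\sA_n,\sD_n,\sE_n$, and $\omega=e^{2\pi i/3}$.
\item A polynomial \emph{contains} a monomial if the coefficient is nonzero. Coefficients that can be made equal to $1$ by rescaling are omitted.
\end{enumerate}

\section{Introduction}

Let $X=\{F=0\}\subset\PP^5$ be a complex cubic fourfold with finite automorphism group. If $g\in\GL_6$ multiplies $F$ by $\lambda$, put $\chi(g)=\lambda^{-2}\det g$. This defines a character of $\Aut(X)$, which for smooth $X$ is the action on $H^{3,1}(X)$. Its kernel is the symplectic group $\Aut^s(X)$, and its order $m(X)$ is the non-symplectic index. We call $(\Aut(X),\Aut^s(X))$ the \emph{pair} of $X$.

For smooth $X$, the symplectic groups and their coinvariant lattices $S$ were found by Laza--Zheng \cite{LZ}, their representations by Koike \cite{Koi}, and the maximal automorphism groups by Yang--Yu--Zhu \cite{YYZ}. Following \cite{FWZa}, Fu--Zheng \cite[Theorem~1.1]{FZ} determined all pairs with $\rank(S)\ge15$. Fu--Wang--Zheng \cite{FWZb} then completed the smooth case, which consists of $156$ families.

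The moduli theory of cubic fourfolds extends beyond the smooth locus. The period map is defined on all cubics with simple singularities \cite{Laz10,Loo}. These cubics are GIT stable \cite{Laz09}, and GIT stability coincides with K-stability \cite{Liu}. Stable cubics have finite automorphism groups, but these groups need not survive a smoothing. Our main result classifies them.

\begin{thm}\label{thm:main}
A pair $(A,G)$ is the pair of a stable cubic fourfold if and only if it is the pair of a smooth cubic fourfold or appears in Table~\ref{tab:main}. All these pairs are realized with at worst simple singularities, with exactly one exception: the pair with $G=A_{3,3}$ and index $4$.
\end{thm}

In the range $\rank(S)\ge 15$ of \cite{FZ}, Table~\ref{tab:main} has $23$ pairs, and none of them occurs for a smooth cubic. The index of a smooth cubic divides $32$ or $48$ \cite{FWZa}. For stable cubics, every prime up to $17$ occurs.

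\begin{cor}\label{cor:index}
The non-symplectic indices of stable cubic fourfolds are exactly
\[
1,2,\dots,18,\ 20,\ 21,\ 22,\ 24,\ 30,\ 32,\ 36,\ 48 .
\]
Each is attained by a cubic with at worst simple singularities and trivial symplectic group.
\end{cor}

We first use the period map to smooth simple singularities equivariantly under $\chi^{-1}(\pm1)$. This identifies the symplectic group and reduces the problem to index at least $3$. We then compute the normalizers of a few small symplectic subgroups from their invariant cubics. Apart from the cited results on smooth cubics, no computer calculation is used. The theorem classifies groups and indices; we do not count the families realizing a given pair.

Singular cubic fourfolds with an automorphism of order $7$ were studied in \cite{HLWZ}. Automorphisms of singular cubic threefolds were studied in \cite{Avi,CTZ,CMTZ}, and several of our examples are cyclic covers branched along such threefolds. The monomial graph in Lemma~\ref{lem:graph} is a standard tool for smooth hypersurfaces; see \cite{GL,Zhe}.

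Section~2 collects the background. Section~3 studies equivariant deformations and non-isolated singularities. Sections~4 and~5 bound the possible pairs. Section~6 realizes them and proves Theorem~\ref{thm:main}.

\section{Preliminaries}

Throughout, $X=\{F=0\}$ is stable, $A=\Aut(X)$, $G=\Aut^s(X)$ and $m=m(X)$. Unless stated otherwise, automorphisms are lifted to matrices fixing $F$. Such a lift is unique up to $\mu_3$, and its determinant is $\chi$.

\subsection{Stability and the Period Map}

\begin{thm}[{\cite[Theorems~1.1 and~6.1]{Laz09}}]\label{thm:laza}
A cubic fourfold is stable if and only if it is not singular along a curve lying in a $\PP^3$, and none of its singularities deforms to $\widetilde{\sE}_6$, $\widetilde{\sE}_7$ or $\widetilde{\sE}_8$. A stable cubic either has at worst simple singularities, or is singular along a rational normal quartic or a possibly singular elliptic normal sextic.
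\end{thm}

We use the following properties of stable cubics. The first comes from the definition and the numerical criterion, and the others from \cite[Theorem~3.2]{Laz09}.
\begin{itemize}
\item[(S1)] The group $A$ is finite. No nonzero system of real weights on the coordinates with sum $\le0$ gives every monomial of $F$ weight $\ge0$.
\item[(S2)] At a singular point, write $F=x_0Q+c$ with $Q,c\in\CC[x_1,\dots,x_5]$. Then $\rank Q\ge3$. If $\rank Q=3$, then $c$ does not vanish on $\ker Q$.
\item[(S3)] $X$ is not singular along a line or a conic, and it contains no $\PP^3$.
\end{itemize}
We say that $F$ \emph{splits} if it is a sum of two ternary cubics in disjoint variables. By (S2), a singular stable cubic does not split.

Let $\Lambda_0$ be the primitive cohomology lattice of a smooth cubic fourfold, $\DD$ its period domain, and $\Gamma$ the monodromy group.

\begin{thm}[{\cite{Voi,Laz10,Loo}}]\label{thm:period}
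The period map extends to an open embedding into $\DD/\Gamma$ of the moduli space of cubics with at worst simple singularities. It identifies the tautological line over a period with the line spanned by $\operatorname{Res}(\Omega/F^2)$, where $\Omega$ is the projective volume form.
\end{thm}

\subsection{Symplectic Automorphisms}

The \emph{weight} $\bar x\in\QQ/\ZZ$ of an eigenvector $x$ of an automorphism is defined by its eigenvalue $e^{2\pi i\bar x}$. We define $\bar\chi$ in the same way, so $\bar\chi$ is the sum of the six weights.

\begin{thm}[{\cite{LZ,Koi}}]\label{thm:LZ}
Let $G$ be the symplectic group of a smooth cubic fourfold.
\begin{enumerate}
\item Elements of order $2,4,5,7$ have weights $\frac12(0,0,0,0,1,1)$, $\frac14(0,0,2,2,1,3)$, $\frac15(0,0,1,2,3,4)$, $\frac17(1,\dots,6)$. Elements of order $3$ have weights $\frac13(0,0,0,0,1,2)$, $\frac13(0,0,1,1,2,2)$ or $\frac13(0,0,0,1,1,1)$. We call these types {\rm I, II, III}.
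\item A subgroup $C_3^2$ with no element of type {\rm III} is either \emph{diagonal}, with characters $1,1,\alpha^{\pm1},\beta^{\pm1}$, or \emph{Heisenberg}, acting by two copies of the Schr\"odinger representation.
\item If $\rank(S)\le19$ and $G\neq1$ has no element of type {\rm III}, then $G$ appears below. The subgroup $H$ is a Sylow subgroup in the first row and is characteristic in the others.
\[
\begin{array}{c|l}
H&G\\ \hline
C_5,\ C_7&D_{10},\ \Hol(5),\ A_5,\ S_5,\ A_6,\ F_{21},\ L_2(7)\\
C_3^2&A_{3,3},\ C_3^2.C_4,\ S_{3,3},\ N_{72},\ M_9\\
C_3&C_3,\ S_3,\ D_{12}\\
V&V,\ A_4,\ S_4,\ A_{4,3}\\
C_2&C_2,\ C_4,\ D_8,\ Q_8,\ \QD_{16},\ T_{48}
\end{array}
\]
\end{enumerate}
\end{thm}

A cubic form fixed by an element of type III splits.

\subsection{Diagonal Automorphisms}

\begin{lem}\label{lem:two}
Let $\psi,\theta$ be independent characters of a two-dimensional diagonal torus, written additively, with $\psi$ proportional to the sum of the weights. Suppose that each monomial of $F$ has weight $a\psi+b\theta$ with $a,b\in\ZZ$, and record it as $(a,b)$. Then $F$ contains monomials $(a,b)$ and $(a',-b')$ with $b,b'>0$. For any two such monomials, $(ab'+a'b)/\gcd(b,b')$ kills $\psi$ on the stabilizer of $F$.
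\end{lem}

\begin{proof}
Apply (S1) to the subtorus $\psi=0$, and eliminate $\theta$.
\end{proof}

\begin{lem}\label{lem:graph}
Let a diagonal matrix fix a cubic form in at most six variables and no singular point of its zero locus. Then the form contains a monomial $x_i^2x_{j(i)}$ for each $i$. Consider a component of the graph $i\to j(i)$, consisting of a cycle of length $\ell$ and $r$ other vertices. Its weights are killed by $2^rn_\ell$ and their differences by $2^rn_\ell/3$, where $(n_1,\dots,n_6)=(3,3,9,15,33,63)$.
\end{lem}

\begin{proof}
No coordinate point is singular, which gives the monomials. Now use $\bar x_{j(i)}=-2\bar x_i$, $\bar x_i-\bar x_{j(i)}=3\bar x_i$ and $n_\ell=|(-2)^\ell-1|$.
\end{proof}

\begin{lem}\label{lem:sextic}
Let $\sigma\in\SL_2$ multiply a binary sextic with at most double roots by a root of unity of order $n>2$. Then $n=3$, $4$ or $5$, and the sextic is $s^2t(s^3+t^3)$, $s^2(s^4+t^4)$ or $s(s^5+t^5)$ respectively. Moreover, $\sigma$ is diagonal of order $n$ in $\PGL_2$.
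\end{lem}

\begin{proof}
Diagonalize $\sigma$, so that $s^{3+j}t^{3-j}$ has weight $j\theta$. Two monomials with indices $j>0>-j'$ occur, and $n$ divides $(j+j')/\gcd(j,j')$. Hence $\{j,j'\}$ is $\{1,2\}$, $\{1,3\}$ or $\{2,3\}$. Then $\theta$ has order $j+j'$, and no other monomial can occur.
\end{proof}

\section{Deformations and Singularities}

\subsection{Equivariant Deformations}

\begin{lem}\label{lem:slice}
The automorphism group of a cubic near $X$ is conjugate to a subgroup of $A$, compatibly with $\chi$. The stabilizer in $A$ of any cubic class in the Jacobian ring of $F$ is the automorphism group of cubics arbitrarily near $X$.
\end{lem}

\begin{proof}
Let $U$ be a small invariant ball in an $A$-stable complement of the Jacobian ideal in degree $3$. By Luna's slice theorem \cite{Lun}, every nearby cubic is equivalent to some $F+v$ with $v\in U$, and the group of $F+v$ is the stabilizer of $v$ in $A$.
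\end{proof}

\begin{prop}\label{prop:deform}
Suppose that $X$ has at worst simple singularities.
\begin{enumerate}
\item The group $\chi^{-1}(\pm1)$ preserves smooth cubics arbitrarily near $X$. Hence $G$, with its linear action, is the symplectic group of a smooth cubic. If $m\le2$, then $(A,G)$ is the pair of a smooth cubic. If $X$ is singular, then $\rank(S)\le19$.
\item Let $d\ge3$ divide $m$, with $d$ even or $m$ odd. Then $(\chi^{-1}(\mu_d),G)$ is the pair of a cubic with at worst simple singularities.
\end{enumerate}
\end{prop}

\begin{proof}
The monodromy group $W$ of the smooth cubics over $U$ is finite and generated by Picard--Lefschetz reflections. Let $\widetilde U\to U$ be the corresponding normal Galois cover. The lifts of elements of $A$ form an extension $W.A$, which acts on $\Lambda_0$. The period map extends to an equivariant map $\widetilde U\to\DD$, sending the point over $F$ to some $\varpi$. It has finite fibres by Theorem~\ref{thm:period}, and it is \'etale over smooth and one-nodal cubics \cite{Voi}. By purity of the branch locus it is a local isomorphism. The singular cubics correspond to the mirrors of $W$. By Theorem~\ref{thm:period}, $W.A$ acts on the line $\varpi$ through $\chi$. The stabilizer of a Weyl chamber is a complement to $W$, and we identify it with $A$.

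(1) We may assume $W\ne1$. Let $\rho$ be the Weyl vector and $w_0$ the longest element. Then $A$ fixes $\rho$ and commutes with $w_0$, and $w_0\rho=-\rho$. Lift $a\in\chi^{-1}(\pm1)$ to $a$ if $\chi(a)=1$, and to $w_0a$ otherwise. This lift acts on $\langle\varpi,\overline\varpi,\rho\rangle$ as the scalar $\chi(a)$. It therefore fixes the curve $\DD\cap\PP\langle\varpi,\overline\varpi,\rho\rangle$ pointwise. The points of this curve near $\varpi$, other than $\varpi$, have nonzero $\rho$-component and so lie on no mirror. This gives the smoothing, and Lemma~\ref{lem:slice} gives the next two assertions. The last one holds because $G$ fixes $\varpi$, $\overline\varpi$ and $\rho$.

(2) Let $L\subset\Lambda_0\otimes\QQ$ be the smallest subspace with $\varpi\subset L_\CC$. The groups $W$ and $G$ act trivially on $L$. The characters of $A$ on $L_\CC$ are exactly the $\chi^j$ with $j\in(\ZZ/m)^\times$. The sum of the eigenspaces with $j\equiv1\pmod d$ is isotropic, since $d\ge3$. A general point of it near $\varpi$ has stabilizer $\chi^{-1}(\mu_{d'})$ in $A$, where $d'$ is the largest divisor of $m$ modulo which all these $j$ equal $1$. Then $d\mid d'$ and $\varphi(d')=\varphi(d)$, so the parity assumption gives $d'=d$.
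\end{proof}

\subsection{Non-isolated Singularities}

\begin{prop}\label{prop:noniso}
Suppose that $X$ has non-isolated singularities. Then either $A$ normalizes a Heisenberg subgroup of $G$, or $G=V$, acting as on a smooth cubic. In the second case, if $m\le2$, then $(A,G)$ is the pair of a smooth cubic.
\end{prop}

\begin{proof}
By (S2), a non-isolated singularity of $X$ is a suspension of a nonreduced plane curve germ of multiplicity at most $3$. Such a germ has exactly one multiple branch, and this branch is smooth. So the singular curves of $X$ are smooth and disjoint. Let $C$ be a singular curve given by Theorem~\ref{thm:laza}. Its secant variety lies in $X$ and is smooth away from $C$. It is a cubic threefold in the rational case, and a complete intersection of two cubics in the elliptic case \cite{BH}. It is thus an ample Cartier divisor on $X$, and any other singular curve would meet it at a point of $C$. Hence $C$ is the only singular curve, and $A$ preserves it.

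Suppose that $C$ is elliptic. Its theta group acts on the pencil of cubics through the secant variety. The $2$-part acts irreducibly, because its centre acts by $-1$. So the $3$-part acts by a character of $C[3]$. This character is invariant under inversion, hence trivial. Thus $C[3]$ is a Heisenberg subgroup of $G$, normal in $A$.

Suppose that $C$ is rational and spans $\{z=0\}$. Let $I$ and $J$ be the quadratic and cubic invariants of a binary quartic $y$. The quadrics through $C$ are spanned by $I$ and the derivatives of $J$. So a unique translation of $y$ gives
\[
F=J(y)+azI(y)+z^2l(y)+bz^3 .
\]
The group $A$ acts through $\PGL_2$ on $y$ and by $\chi$ on $z$. By (S1), the binary quartic $l$ has distinct roots, so its stabilizer is $G=V$. If $m\le2$, then $A$ is $V$ or $V\times C_2$. These are the pairs of the general smooth cubics \eqref{eq:V} with $a\ne0$ and $a=0$.
\end{proof}

\section{The Trivial Symplectic Group}

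\begin{prop}\label{prop:cyclic}
If $G=1$, then $m\le18$ or $m\in\{20,21,22,24,30,32,36,48\}$. If moreover $A$ fixes a singular point, then $m\ne22$.
\end{prop}

\begin{proof}
Let $f$ generate $A$. Suppose first that $f$ fixes no singular point, and apply Lemma~\ref{lem:graph}. If the graph is connected, then $m$ divides $32$, $24$, $20$, $22$ or $21$. Otherwise $m$ divides $48$, $36$ or $30$, unless the graph is a $5$-cycle and a loop. In that case $m\mid3$, since the sum $s$ of the weights along a cycle satisfies $s=-2s$.

Now let $f$ fix a singular point, and write $F=x_0Q+c$ equivariantly. Rescale $f$ so that it fixes $Q$, and so that it lies in $\SO(Q)$ if $\rank Q$ is odd. Write $x$ for the variables of $Q$ and $z$ for the others. An element of a torus fixing $Q$ extends to $X$ exactly when all monomials of $c$ have the same weight. By (S1), these weights include the vertices of a full-dimensional simplex, and one vertex can be prescribed. The element lies in a group whose order is the normalized volume of this simplex.

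\emph{Step 1. If $\rank Q\le4$, an automorphism with weights $0,\pm\theta$ on the $x$'s and a single weight on the $z$'s has order at most $10$, or order $12$ or $15$.} Record a monomial of $x$-degree $i$ and $x$-weight $j\theta$ as $(i,j)$, so $|j|\le i\le3$. If $(0,0)$ occurs, the volume is $|ij'-i'j|$. This is a multiple of $3$ and at most $18$ for $i=i'=3$. It is at most $12$ and different from $11$ for $\{i,i'\}=\{2,3\}$, and at most $8$ otherwise. The value $18$ comes from $(3,\pm3)$ and gives a group of exponent $6$. If $(0,0)$ does not occur, some $(1,j)$ does, by (S3). The volume is then even and at most $12$, or it is at most $8$.

\emph{Step 2: $\rank Q=5$.} The weights lie in the square $|i|+|j|\le3$. A triangle in this square has normalized area at most $18$.

\emph{Step 3: $\rank Q=4$.} If $f$ exchanges the rulings of $Q$, then Step~1 applies to $f^2$. Otherwise, view the $x$'s as forms of bidegree $(1,1)$ on $\PP^1\times\PP^1$. The weights are lattice points $(\alpha,\beta,i)$ with $0\le\alpha,\beta\le i\le3$. A simplex in the frustum $i\ge1$ has volume at most $18$, as one sees on its eight vertices. A simplex with vertex $0$ has volume at most $i_1i_2i_3$. If this volume exceeds $18$, then all $i_k=3$, and the volume is $21$, $24$ or $27$. In the last case two vertices are corners of the base, hence divisible by $3$, and the group has exponent at most $9$.

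\emph{Step 4: $\rank Q=3$.} The $x$'s have weights $0,\pm\theta$. By (S2), $k=c|_{x=0}$ is a nonzero cubic in $z_1,z_2$.

Suppose that $k$ has at least two monomials. Then $\bar z_1-\bar z_2$ has order $e\le3$, and Step~1 applies to $f^e$. It remains to exclude $e=3$ with $m\in\{27,36,45\}$. Here $k=z_1^3+z_2^3$ and $\bar\chi=-\bar z_1\pm\frac13$, so $\bar z_1$ has order $m$. A monomial $(i,j)$ gives $i\bar z_1=j\theta+\epsilon$, where $3\epsilon=0$, and $\epsilon=0$ if $i=3$. Take two monomials with $D=ij'-i'j\ne0$. As $m/3$ divides $D$, we may assume $i=3$, and then either $i'=3$, or $i'=2$ and $3\mid j$. In both cases $D\bar z_1=-j\epsilon'=0$. This contradicts $|D|\le18$.

Suppose that $k$ is $z_1^2z_2$ or $z_1^3$. By (S3), $c$ contains $z_2^2x$, where we may assume $\bar x=\epsilon\theta$ with $\epsilon\in\{0,1\}$. These two monomials leave a two-dimensional torus. Put $\bar z_1=u$, $\bar z_2=2u-\epsilon\theta$ in the first case, and $\bar z_1=2u$, $\bar z_2=3u-\epsilon\theta/2$ in the second. The character lattice has covolume $1$ in the coordinates $(u,\theta)$. Every other monomial gives a relation $nu=j\theta$, recorded as $(n,j)$, and $m$ divides the determinant of any two relations.

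In the first case the relations are $(4,j+\epsilon)$ with $|j|\le3$, $(3,j+\epsilon)$ with $|j|\le2$, and $(n,j)$ with $0\le n\le2$, $|j|\le2$. A determinant greater than $18$ requires $n=n'=4$, and it is $20$ or $24$.

In the second case they are $(6,j)$ with $|j|\le3$, $(4,j)$ and $(3,j-\epsilon/2)$ with $|j|\le2$, and $(n,j)$ with $0\le n\le2$, $|j|\le2$. A determinant greater than $18$ requires $n=6$. It is $21$ or $24$ for $n'=3$, it is $20$ or $24$ for $n'=4$, and it is $24$, $30$ or $36$ for $n'=6$. The value $36$ comes from $(6,\pm3)$ and gives a group of exponent $12$.
\end{proof}

\section{Normalizers of Symplectic Subgroups}\label{sec:norm}

In this section $X$ is singular and $G\ne1$. Except in \S\ref{ss:heis}, we assume $m\ge3$. By Propositions~\ref{prop:deform} and~\ref{prop:noniso}, either \S\ref{ss:heis} applies or $G$ is as in Theorem~\ref{thm:LZ}(3). Put $N=N_A(H)$. Then $A=GN$, and $A=N$ unless $H$ is $C_5$ or $C_7$. We call a pair \emph{listed} if it is in Table~\ref{tab:main}, or if it is in \cite[Table~1]{FZ} with $G$ as in Theorem~\ref{thm:LZ}(3). Pairs of the second kind have index dividing $6$, except for one with $G=Q_8$ and index $4$.

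\begin{prop}\label{prop:upper}
Under these assumptions, $(A,G)$ is listed.
\end{prop}

The proof occupies the rest of the section. Complements of invariant spaces of linear forms are always chosen to be invariant.

\subsection{The Heisenberg Group}\label{ss:heis}

Suppose that $A$ normalizes a Heisenberg subgroup of $G$. Use coordinates $u_i,v_i$ $(i=1,2,3)$ on $\CC^3\otimes\CC^2$. The invariant cubics form $E\otimes\Sym^3\CC^2$, where $E$ is the Hesse pencil. Thus $F=\sum_ic_1(u_i,v_i)+\tilde c_2$, where $c_1,c_2$ are binary cubics and $\tilde c_2$ is the trilinear form of $c_2$. Elements of $A$ have the form $g\otimes h$, and the first factor maps $A$ to the Hessian group $\mathcal H=M_9:C_3$. Permutations of the indices are symplectic, so $G\supset A_{3,3}$. The quotient $\mathcal H/A_{3,3}=A_4$ acts faithfully on $\PP(E)$.

Let $\Pi=\langle c_1,c_2\rangle$. Since $F$ is stable and does not split, there are no coordinates in which $\Pi$ lies in $\langle u^3,u^2v\rangle$ or $\langle u^3,v^3\rangle$. In particular, $\dim\Pi=2$.

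No element of $G$ has image of order $3$ in $A_4$. Otherwise we could take $g=\diag(1,1,\omega)$ and $h$ diagonal of $3$-power order. The monomials of $c_1$ and $c_2$ would have $h$-weights $0$ and $\frac23$, so $\bar u-\bar v=\pm\frac13$. The condition $\chi=1$ reads $3(\bar u+\bar v)=\frac13$. Up to exchanging $u$ and $v$, this gives $F=\sum u_iv_i^2+\alpha u_1u_2u_3+\beta v_1v_2v_3$, whose group is infinite.

Now normalize $g\in\SL_3$. Then $\chi=(\det h)^3$ and $\det(g|_E)^3=1$. The $\SL_2$-invariants of decomposable vectors in $\bigwedge^2\Sym^3\CC^2=\CC\oplus\Sym^4\CC^2$ are generated in degrees $1$ and $3$. So if $\Pi$ is semistable, then $\chi^3=1$. Also, a nonscalar $h$ of finite order can fix a pencil pointwise only if the pencil is $\langle u^3,v^3\rangle$ or $\langle u^3,uv^2\rangle$. Hence, for semistable $\Pi$, we have $A_{3,3}\subset A\subset\mathcal H$ and $G=A\cap M_9$. All five such pairs are in \cite[Table~1]{FZ}.

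If $\Pi$ is unstable, then $\Pi=\langle u^3,uv^2\rangle$. So $F=e_1(u)+e_2(u,v,v)$ for a basis $e_1,e_2$ of $E$. The kernel of $A\to\mathcal H$ is generated by $v\mapsto-v$, which has $\chi=-1$. Each $g$ has $e_1,e_2$ as eigenvectors, with eigenvalues $\lambda_1,\lambda_2$ say, and $\chi^{-2}=\lambda_1\lambda_2^3$. So the image of $A$ in $A_4$ has order $1$, $3$ or $2$. In the first two cases $A$ is $A_{3,3}\times C_2$ or $(C_3^2:C_6)[6]$. In the last case $\lambda_1=-\lambda_2=\pm i$ and $A=(C_3^2.C_4)[4]$. In all three cases $G=A_{3,3}$.

We check that the last cubic is stable and has non-isolated singularities. The curves $e_1,e_2$ are smooth. The Hessian of $e_2$ has eigenvalue $\lambda_2^3=\lambda_1$, so it is a nonzero multiple of $e_1$. At a singular point of $X$ we have $u,v\ne0$ and $e_1(u)=0$. There the quadratic form $e_2(u,\cdot,\cdot)$ has rank $2$. Completing squares gives
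\[
F=v'^2+v''^2+e_1(u)\bigl(1+\kappa(u)w^2\bigr)
\]
with $\kappa$ a unit. So the singular locus is an \'etale double cover of $\{e_1=0\}$, and all its points have corank one. The cover is connected, since a cubic singular along a plane cubic curve is singular along the whole plane. It is invariant under $v\mapsto-v$, so it spans $\PP^5$. By Theorem~\ref{thm:laza}, $X$ is stable.

\subsection{The Groups $C_7$, $C_5$ and Diagonal $C_3^2$}\label{ss:five}

For $H=C_7$ we have $F=\sum a_ix_i^2x_{-2i}+ax_1x_2x_4+bx_3x_5x_6$. All $a_i$ are nonzero by (S2); compare \cite{HLWZ}. So the lifts of $N$ lie in $\mu_{63}:C_6$. If $\chi(f)^2\ne1$, then $f^2$ multiplies the last two monomials by a primitive cube root of unity. Hence $a=b=0$ and $X$ is smooth, contrary to our assumption.

We treat the next two groups together with the case where $G=D_{12}$ has elements of type II. In these three cases
\[
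F=K(x_1,\dots,x_4)+q_1\ell_1(y)+q_2\ell_2(y)+c(y_1,y_2),
\]
with the following data.
\[
\begin{array}{c|c|c|c|c}
&K&q_1,\ q_2&q_-&M\\ \hline
C_5&x_1^2x_3+x_3^2x_4+x_4^2x_2+x_2^2x_1&x_1x_4,\ x_2x_3&q_1-q_2&\Hol(5)\\
C_3^2&x_1^3+x_2^3+x_3^3+x_4^3&x_1x_2,\ x_3x_4&q_1-q_2&N_{72}\\
D_{12}&x_1^3+x_2^3+x_1x_3^2+x_2x_4^2&x_1x_2,\ x_3x_4&q_2&C_3:D_8
\end{array}
\]
All monomials of $K$ do occur. For $C_5$ this follows from (S1): if $x_1^2x_3$ is missing, use the weights $(-2,1,-1,2,0,0)$. For $C_3^2$ it follows from (S2). For $D_{12}$, the central involution cannot be $-1$ on an eigenplane of $C_3$, by (S3). This gives the displayed shape. The other involutions exchange $\langle x_1,x_3\rangle$ and $\langle x_2,x_4\rangle$. The last two monomials then occur by (S2), and the first two by (S1).

The group $N$ is monomial on the $x$'s and preserves $\langle y_1,y_2\rangle$. Its determinants on the $x$'s and on $\langle q_1,q_2\rangle$ agree up to sign. So independent $\ell_1,\ell_2$ would give $\chi^2=1$. If both vanished, $X$ would be smooth by (S2). Hence $F=K+y_1q+c$ with $q\ne0$, and $N$ acts on $y_1,y_2$ by characters $\eta,\zeta$. We have $\eta^6=1$, and we choose lifts with $\eta=\pm1$. By (S2), $c$ contains $y_2^3$ or $y_1y_2^2$, so $X$ is smooth along $y_1=0$. If $\eta\ne1$, then $q=q_-$ after rescaling, and $\chi^2=\zeta^2$. This leaves three cases.
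\begin{itemize}
\item[(a)] $\eta=1$. By Bertini, $F+\varepsilon y_1^3$ is an $N$-invariant smoothing.
\item[(b)] $q=q_-$ and $c=y_1y_2^2$. Then $\zeta^2=\eta$ and $N=M[4]$. The group $N\cap G$ is $D_{10}$, $S_{3,3}$ or $D_{12}$ respectively.
\item[(c)] $q=q_-$ and $c=y_2^3$.
\end{itemize}
On the quadric $q_-=0$, with bihomogeneous coordinates $(s,t;u,v)$, the form $K$ becomes $(s^2u+t^2v)(tu^2+sv^2)$ for $C_5$ and $(s^3+t^3)(u^3+v^3)$ for $C_3^2$. These curves have five and nine nodes. So the threefold $K+y_1q_-=0$ has six or ten nodes, and in the second case it is the Segre cubic.

Case (c) therefore gives $G\supset A_6$ for $C_3^2$, and it violates (S2) for $D_{12}$. For these two groups $A=N$, so the pair is listed in cases (a) and (b).

Let $H=C_5$. In case (b) we claim that $G=D_{10}$. Otherwise $G$ is $A_5$ or $A_6$. The reflection $y_2\mapsto-y_2$ is a square modulo $G$, so it induces an inner automorphism of $G$. It centralizes $D_{10}$, hence $G$. Then $G$ fixes $y_2$ and $y_1$, and it acts faithfully on the two twisted cubics above and preserves their five common points. But $A_5$ has no orbit of length at most $5$ on $\PP^1$.

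In cases (a) and (c), we have $\chi^2=\zeta^2\ne1$. So $m\in\{3,6\}$, and the reflection $r\colon y_2\mapsto\omega y_2$ is central in $N$. It centralizes $G$, because $\Aut(G)$ has no element of order $15$. Thus $A=\chi^{-1}(\pm1)\times\langle r\rangle$. If $G=A_6$, it acts on the other five variables by a standard representation. Its only invariant cubic is the Segre cubic, so $A=S_6[6]$. Assume $G\ne A_6$.

In case (a), $N\cap G=D_{10}$, so $G$ is $D_{10}$ or $A_5$. If $m=3$, then $A=G\times C_3$. If $m=6$, then $q=q_1+q_2$. The forms $K$ and $q$ are then the invariants of the reflection group $S_5$ in Fourier coordinates, so $A=S_5\times C_3$ and $G=A_5$. These three pairs are in \cite[Table~1]{FZ}.

In case (c), $m=3$, and we claim that $G=S_5$. The group $L_2(5)$ has two orbits on triples in $\PP^1(\mathbb F_5)$. Take the difference of the corresponding sums of monomials $t_it_jt_k$, and restrict it to $\sum t_i=0$. This is a nonzero invariant of $S_5=\PGL_2(\mathbb F_5)$, acting by permutations twisted by the sign. The representation is irreducible and unimodular. Its $\Hol(5)$-invariant cubics are spanned by $K$ and $y_1q_-$, and irreducibility forces both to occur. So $A=S_5\times C_3$ with $G=S_5$.

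\subsection{The Group $C_3$}\label{ss:three}

\subsubsection*{Type {\rm I}}
By (S2), $F=x_1^3+x_2^3+x_1x_2\ell(y)+c(y_1,\dots,y_4)$. Hence $A=S_3\times B$ and $\chi=\sgn\cdot\det$, where $B\subset\GL_4$ is the stabilizer of $c$ and $\ell$. By (S2), the singular points of the surface $c=0$ on $\ell=0$ are nodes. The others can be removed by adding a multiple of $\ell^3$. So $B$ fixes a cubic surface with at worst nodes.

Let $h\in B$. Suppose that $h$ fixes a node, so $c=y_4Q+k$. Its weights are $t+(\theta,0,-\theta,\lambda)$, where $\lambda$ is the weight of the sextic $Q=k=0$. Here $3t=-\lambda$, and $\det h$ has weight $t$. We apply Lemma~\ref{lem:sextic} in this case, and Lemma~\ref{lem:graph} if $h$ fixes no node. Together they show the following.
\begin{itemize}
\item The order of $\det h$ divides $24$, $18$ or $15$.
\item If it is $15$ or $24$, the $3$-part of $h$ is a nontrivial scalar, so $\ell=0$.
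\item If it is $9$ or $18$, a power of $h$ has weights $\frac19(1,1,4,7)$. Then $\ell=0$ and $c=y_4q(y_1,y_2)+y_4^2y_3+y_3^2l(y_1,y_2)$. As $B$ is finite, $l$ does not divide $q$. So $B$ contains a reflection of order $2$ in $y_1,y_2$.
\end{itemize}
When $\ell=0$, all singularities of $X$ are of type $\sD_4$.

If $\det B$ has odd order $n$, then $G=C_3\times(B\cap\SL_4)$, so $G=C_3$. Then $n\in\{3,5,15\}$ and $A=S_3[2n]$. If $G=S_3$, then $A=G\times C_m$, where $m$ is even and divides $24$ or $18$.

If $G=D_{12}$, then $B$ is abelian, with $B\cap\SL_4=C_2$ and $\det B=\mu_m$. The normal form at the start of \S\ref{ss:two} gives $c=c_0(y_1,y_2)+y_1y_3^2+y_2y_4^2$. So $B$ contains both sign changes of $y_3,y_4$, it is diagonal, and $A=G\times C_m$. By (S1), $c_0$ contains a multiple of $y_1^2$ and a multiple of $y_2^2$. Hence $6(\bar y_1+\bar y_2)=0$. Since $2\bar\chi=\bar y_1+\bar y_2$, we get $m\mid12$.

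\subsubsection*{Type {\rm II}}
By \S\ref{ss:five} we may assume that $G$ is $C_3$ or $S_3$. We have $F=c_1(u)+c_2(v)+c_3(w)+T(u,v,w)$, where $u,v,w$ are blocks of two variables and $T$ is trilinear. The $c_i$ are nonzero by (S3), and $T\neq0$ because $F$ does not split. The group $A$ permutes the blocks.

No generator of $H$ is the cube of an element $f$ of order $9$. Such an $f$ would preserve the blocks and have eigenvalues of order $9$ on two of them. So we may assume $c_2=v_0^2v_1$ and $c_3=w_0^2w_1$. By (S1) with the weights $\pm(0,0;1,-2;-1,2)$, the form $T$ contains monomials $uv_0w_1$ and $u'v_1w_0$. Here $\bar u-\bar u'=3(\bar w_0-\bar v_0)\ne0$. So the product of these monomials is the product of all six coordinates, and $f\in G$, which is absurd. It follows that $A=G\times C_m$, or else $G=C_3$ and $A=S_3[m]$.

The hyperdeterminant of $T$ transforms by $\chi^2$, so it vanishes. This leaves three normal forms.

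(a) $T=T_0:=u_1v_0w_0+u_0v_1w_0+u_0v_0w_1$. Each automorphism permutes the ratios $u_1/u_0$, $v_1/v_0$, $w_1/w_0$ and multiplies them by $\chi$. Let $e_1,e_2,e_3$ be the degrees of $c_1,c_2,c_3$ in $u_1,v_1,w_1$, and let $e$ be their sum. The product of the leading monomials gives $\chi^{e-3}=1$. The weights $(e_i/3,e_i/3-1)$ and (S1) show that $e\ne3$. So $m\le6$. If $m=5$, the $c_i$ are monomials and two of the $e_i$ equal $3$. Exchanging these two blocks is symplectic, so $G=S_3$.

(b) $T=u_0\beta(v,w)$ with $\beta$ nondegenerate. Then $\bar\chi=\bar u_1-\bar u_0$. By (S2), $c_1$ contains $u_1^3$ or $u_0u_1^2$, so $3\bar\chi$ or $2\bar\chi$ equals $-3\bar u_0$. If the character $3\bar u_0$ has order at most $2$, then $m$ divides $4$ or $6$.

Otherwise, identify the blocks $v$ and $w$ by $\beta$. The sextic $c_2c_3$ has at most double roots by (S1). The $\SL_2$-part $\sigma$ of an automorphism acts on it with weight $3\bar u_0$, up to adding $\frac12$. Apply Lemma~\ref{lem:sextic}, noting that $\sigma^2$ preserves both factors. This excludes $n=5$.

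If $n=3$, the factors are $s^3+t^3$ and $s^2t$. Then $A$ is diagonal, $G=C_3$ and $m\in\{6,9\}$. If $n=4$, then
\[
F=c_1(u)+Y,\qquad Y=v_0(u_0w_1+v_1^2)+w_0(u_0v_1+w_1^2)+v_0^3-w_0^3,
\]
and $c_1$ is a monomial. If $c_1=u_1^3$, we diagonalize the two conics simultaneously and find $V\subset G$, which is excluded. If $c_1=u_0u_1^2$, then $m=8$, and every element with $\chi$ of order $8$ exchanges two blocks. So $G=C_3$ and $A=S_3[8]$.

(c) $T=u_0v_0w_0$. Now $\chi$ is the multiplier of $u_1v_1w_1/u_0v_0w_0$. By (S2), $c_1$ contains $u_1^3$ or $u_0u_1^2$, and $c_1\ne u_1^3$. The same holds in the other blocks. By (S1), at most one $c_i$ is a monomial. If $c_i$ is not a monomial, its diagonal stabilizer modulo $\mu_3$ has order $e_i\le3$. So $m\mid6$ unless, say, $c_1=u_0u_1^2$. In that case $2(\bar u_1-\bar u_0)$ is the weight of $(v_0w_0)^3$. This weight has order at most $2$, and it vanishes unless some $e_i=2$. Hence $m\mid12$. If $m=12$, then $\{e_2,e_3\}=\{2,3\}$, so $A$ is diagonal and $G=C_3$.

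\subsection{The Group $V$}\label{ss:V}

Here
\begin{equation}\label{eq:V}
F=ax_1x_2x_3+x_1^2\ell_1+x_2^2\ell_2+x_3^2\ell_3+c,
\end{equation}
where $c$ and the $\ell_i$ are forms in three further variables. All $\ell_i$ are nonzero by (S2), and $A$ is monomial on the $x$'s.

\subsubsection*{The $\ell_i=y_i$ are independent}
Then $\chi^2$ is the multiplier $\delta$ of $y_1y_2y_3$. So $a=0$, and $c$ does not contain $y_1y_2y_3$. All sign changes of the $x$'s lie in $A$, and the quotient by them is the monomial stabilizer $B\subset\PGL_3$ of $c$. We have $m=2\ord\delta$ and $G/V=\ker\delta$.

Suppose that $G=V$, and let $b$ generate $B$. If $b$ is diagonal, then $A=V\times C_m$. By (S1), the point $(1,1,1)$ is interior to the Newton polygon of $c$. It is therefore the midpoint of two exponents, or the only interior lattice point of a triangle of exponents. Its barycentric coordinates in such a triangle are $\frac13(1,1,1)$, $\frac14(1,1,2)$ or $\frac16(1,2,3)$. So $\ord\delta\in\{2,3,4,6\}$. Order $6$ forces $c=y_1^3+y_2^3+y_2y_3^2$. Then the summand $x_1^2y_1+y_1^3$ gives a symplectic element of order $3$, so this case is excluded.

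If $b$ induces a transposition, rescale and lift it to $f$ with $x_1\mapsto sx_2$, $x_2\mapsto sx_1$. As $y_3\nmid c$, we may assume $s^4=1$. Then $b^2$ fixes $y_1,y_2$ and has order $n\le3$. So $m=4n$, $f^m=1$ and $A=D_8[m]$. If $b$ induces a $3$-cycle, then $b^3=1$ and $A=A_4[6]$.

If $G=A_{4,3}$, then $c$ is the Fermat cubic and $X$ is smooth. If $G$ is $A_4$ or $S_4$, then $B$ normalizes the group $C_3$ of cyclic permutations, so $B/C_3\subset S_3$. This group has the normal subgroup $G/A_4$ with nontrivial cyclic quotient. Hence $G=A_4$, and $A$ is $S_4[4]$ or $A_4\times C_6$.

\subsubsection*{The $\ell_i$ span a plane and are pairwise independent}
Write $\ell_j=\omega^ju+\omega^{-j}v$, and let $z$ be the last variable. A suitably scaled automorphism acts on $x$ by an element of the reflection group $S_4$ fixing $x_1x_2x_3$. It acts on $\langle u,v\rangle$ by $t\sigma$, where $\sigma\in S_3$ is the induced permutation. It multiplies $z$ by $\chi$ and $F$ by $t$. If $a\ne0$, then $t=1$. By (S2), $c$ contains $z^3$ or a term $z^2l(u,v)$. In the first case $t=\chi^3$. If $z^3$ is absent, then $a\ne0$ by (S3). In either case $A=M[m]$ for a subgroup $M\subset S_4$. Put $e=[M:G]$.

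If $z^3$ is absent, $\sigma$ multiplies $l$ by $\chi^{-2}$. So $G=V$ and $m\mid2e$. Otherwise
\[
F=ax_1x_2x_3+Z+zq(u,v)+k(u,v),\qquad Z=\sum x_j^2\ell_j+z^3,
\]
where $(q,k)\ne0$ by (S3). The conditions on an automorphism are
\[
a(\chi^3-1)=0,\qquad \sigma q=\chi^{-4}q,\qquad \sigma k=\chi^{-6}k .
\]
If $a\ne0$, then $m=3$. If $a=0$, then $m$ is even and divides $4e$ or $6e$. If $G=A_4$, then $q\in\CC uv$ is $S_3$-invariant, so $k\ne0$ and $m\mid6e$. All resulting pairs are listed. For later use, note that $a=0$ gives four singular points on $u=v=z=0$, and that $m=18$ forces $F=Z+u^2v$.

\subsubsection*{$\ell_1=\ell_2=y_1$ and $\ell_3=y_2$}
Then $a\ne0$ by (S1). The group $A$ centralizes an involution of $V$, so $G=V$. Exchanging $x_1$ and $x_2$ is non-symplectic and extends $V$ to $D_8$. We have $A=D_8\cdot B$, where $B$ is the central diagonal group of elements that are scalar on $\langle x_1,x_2\rangle$. As $G=V$, the group $\chi(B)$ has odd order. Apply Lemma~\ref{lem:two} with $(\psi,\theta)=(\bar\chi,3\bar y_1)$. By (S2), one of $z^3,z^2y_1,z^2y_2$ occurs, and these are $(3,1),(2,1),(2,0)$. The monomials with $b<0$ are $(0,-1),(0,-2),(1,-1)$. So $\chi(B)=\mu_3$ and $A=D_8[6]$.

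\subsubsection*{All $\ell_i$ equal $y_1$}
Again $a\ne0$. We have $A=S_4\times B$ and $\chi=\sgn\cdot\det$, where $B\subset\GL_2$ is the stabilizer of $y_1$ and $c$. By (S2), for $i=2,3$ the form $c$ contains a multiple of $y_i^2$, in any choice of $y_2,y_3$. So elements of $B$ have order dividing $4$ or $6$.

If $G=A_4$, then $B=C_3$ and $A=S_4[6]$. If $G=S_4$, then $A=G\times C_m$ with $m\in\{4,6\}$. For $m=4$ we have $c=y_2^2y_3+y_1y_3^2+\gamma y_1^3$, and $X$ has six singular points on $y_1=y_2=0$. If $G=A_{4,3}$, then $c\equiv y_2^3+y_3^3\pmod{y_1}$, and $F+\varepsilon y_1^3$ is an invariant smoothing.

\subsection{The Group $C_2$}\label{ss:two}

Let $H=\langle\iota\rangle$ act by $-1$ on $x_1,x_2$. Then $F=x_1^2\ell_1+x_1x_2\ell_2+x_2^2\ell_3+c$, with $c$ and the $\ell_i$ in the other four variables. The $\ell_i$ span at least a plane by (S1), and the corresponding system of binary quadrics has no base point by (S2). So $F=P+c(y_1,y_2,y_3,z)$ or $F=R+c(y_1,y_2,z_1,z_2)$, where
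\[
P=x_1^2y_1+x_1x_2y_2+x_2^2y_3,\qquad R=x_1^2y_1+x_2^2y_2 .
\]
The form $c$ is irreducible by (S3).

\subsubsection*{The form $P+c$}
Scale each automorphism so that it acts by $h\in\GL_2$ on $x$ and by the corresponding $\sigma\in\SO_3$ on $y$. It multiplies $F$ by $\det h$ and $z$ by some $\nu$, and $\chi=\nu/\det h$. A diagonal $\sigma$ has weights $(\theta,0,-\theta)$. By (S2), $c$ contains $z^3$ or a term $z^2l(y)$.

(a) $c=z^3+zq(y)+k(y)$, with $k\ne0$. Then $\det h=\nu^3$ and $\chi=\nu^{-2}$. The map $h\mapsto h/\nu$ embeds $A$ in $\GL_2$ with determinant $\nu$. Its image is defined by $\sigma q=\nu^2q$ and $\sigma k=\nu^3k$.

If $G$ is $C_2$ or $C_4$, then $G\subset\SL_2$. So $\nu$ never equals $-1$, $m$ is odd, and $A=G\times C_m$ is diagonal. The monomials of $zq$ and $k$ give relations $n\bar\nu=j\theta$ with $n\in\{2,3\}$ and $|j|\le n$. By Lemma~\ref{lem:two}, $\bar\nu$ is killed by one of $4,\dots,9,12,15$. So $m\in\{3,5,7,9,15\}$. For $G=C_4$ all $j$ are even, and $m\in\{3,5\}$.

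If $G$ is nonabelian, the image of $A$ in $\SO_3$ is not cyclic. Its character on $k$ has order at most $2$. For the image $A_4$ this holds because a four-group in $\SO_3$ has only one invariant cubic, $k_0=y_2(y_1^2+y_3^2)$, which $A_4$ fixes. Hence $\nu^6=1$ and $m=3$. So either $G=Q_8$ and $A=\SL_2(\mathbb F_3)$, or $A=G\times\mu_3$ and $q=0$. In the latter case $G=D_8$, or else $G\supset Q_8$, which gives $k=k_0$ and $G=T_{48}$.

(b) $c=z^2l(y)+zq(y)+k(y)$. Suppose that $G=C_2$, so $A$ is diagonal. If $l$ is not a monomial, then $2\theta=0$ and $m\mid4$. Otherwise we may assume $\bar l=\epsilon\theta$ with $\epsilon\in\{0,1\}$. With $\psi=\bar\chi$, the monomials of $k$ are $(2,j+\epsilon)$ with $|j|\le3$, and those of $zq$ are $(1,j)$ with $|j|\le2$. Lemma~\ref{lem:two} gives $m\le10$.

Moreover $A=C_2\times C_m$. Otherwise some $f$ would satisfy $f^2=\iota$ and $\chi(f)=-1$. Its weights on $x_1,x_2$ would be $\pm\frac14$. Equal weights give $z\mid c$, and opposite weights give $y_2\mid c$.

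If $G\ne C_2$, take $g\in G$ with $g^2=\iota$. It has weights $(\frac12,0,\frac12,0)$ on $(y,z)$. So $l=y_2$ and $y_2\mid k$. Therefore $q$ is nonzero, and it lies in $\langle y_1^2,y_1y_3,y_2^2,y_3^2\rangle$. Every $\sigma$ is diagonal or an antidiagonal involution, and $\sigma q=\chi^{-1}q$. As $m\ge3$, we may assume $q=y_1^2$, so $A$ is diagonal. By (S1), $k$ contains $y_2y_3^2$. This gives $m=3$ and $A=C_4\times C_3$.

\subsubsection*{The form $R+c$ with $G=C_2$}
By (S2) and (S3), the surface $c=0$ is smooth along the line $y=0$, and $k=c|_{y=0}$ is nonzero. The abelian group $A$ contains both sign changes of $x_1,x_2$. So it is diagonal, $A=C_2\times C_m$, and $m=2\ord\psi$, where
\[
\psi=2\bar\chi=\bar y_1+\bar y_2+2\bar z_1+2\bar z_2 .
\]
We must show that $\ord\psi\le6$ or $\ord\psi\in\{8,9,12\}$.

Suppose that $k$ has at least two monomials. We may assume that $\bar z_1=0$ and that $\bar z_2$ has order $e\le3$. By (S1), a monomial of larger degree in $y_1$ than in $y_2$ occurs. So $3\bar y_1=0$, or $2\bar y_1+\bar y_2=0$, or $2\bar y_1\in\ZZ\bar z_2$. The same holds with $y_1,y_2$ exchanged. Hence $e\psi$ is killed by $4$ or $6$, and no $\bar y_i$ has order divisible by $9$. So $\ord\psi$ divides $8$ or $12$.

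Otherwise we may assume that $k$ is $z_1^3$ or $z_1^2z_2$ and that $c$ contains $y_1z_2^2$. Take $\theta=\bar z_2-\bar z_1$ in the first case and $\theta=3\bar z_1$ in the second. The other possible monomials with $b\ne0$ are the following.
\[
\begin{array}{c|l|l}
k&b>0&b<0\\ \hline
z_1^3&(2,1),(1,1),(1,2)&(2,-2),(1,-1),(1,-2),(1,-4),\\
&&(0,-1),(0,-2),(0,-3),(0,-4),(0,-6)\\ \hline
z_1^2z_2&(1,1),(1,2),(0,1),\dots,(0,4)&(3,-2),(2,-1),(2,-2),(1,-1),(1,-2)
\end{array}
\]
For every choice of two, the integer in Lemma~\ref{lem:two} is at most $6$ or is one of $8,9,12$.

\subsubsection*{The form $R+c$ with $G\ne C_2$}
A $2$-group in $G$ whose only central involution is $\iota$ acts faithfully on $\langle x_1,x_2\rangle$. So $Q_8$ cannot preserve both lines $\CC x_i$, and this excludes $T_{48}$. There is $g\in G$ with $g^2=\iota$ and $\langle g\rangle\triangleleft A$. For $Q_8$ and $\QD_{16}$, we take $g$ in the cyclic subgroup of index $2$ that preserves both lines.

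(a) Suppose that $g$ preserves both lines. Then
\[
F=R+y_1^2l_1(z)+y_1y_2l_2(z)+y_2^2l_3(z)+k(z).
\]
Here $l_1l_3\ne0$ by (S1), and $k$ has distinct roots by (S2). An automorphism acts on $x$ by a monomial matrix with entries $\alpha,\beta$, and on $z$ by an element $\sigma$ of the reflection group $S_3$ of $k$. We have $\chi=(\alpha\beta)^{-1}\sgn\sigma$, and $\sigma$ multiplies $l_2$ by $\chi^{-2}$ and $l_1l_3$ by $\chi^{-4}$. Let $\Sigma$ be the image of $A$ in $S_3$.

Suppose that $l_1,l_3$ are independent. Then $|\Sigma|\le2$, since an element of order $3$ would force $F$ to split. If $l_2=0$, the kernel of $A\to\Sigma$ is $\mu_4^2$. If $\Sigma$ preserves both lines $\CC l_1,\CC l_3$, then $G=C_4$ and $A$ is $G\times C_4$ or $G\times C_8$. If it exchanges them, then $A=C_4\wr C_2$ and $G=Q_8$. If $l_2\ne0$, the generator of $\Sigma$ negates $l_2$ and fixes $l_1l_3$, so it exchanges the lines. Then $A$ is the subgroup of $C_4\wr C_2$ defined by $(\alpha\beta)^2=\sgn\sigma$. This is $M_{16}$, and $G=C_4$.

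Suppose that $l_1=l_3=l$. Then $\Sigma$ is cyclic. If $l_2=0$, the kernel of $A\to\Sigma$ is $C_4\wr C_2$. No reflection in $\Sigma$ fixes $l$, since $c$ would then be divisible by $l$. So $A=(C_4\wr C_2)\circ C_{4|\Sigma|}$. For $|\Sigma|=1,2,3$ this gives $(G,m)=(D_8,4)$, $(\QD_{16},4)$, $(D_8,12)$. If $l_2\ne0$, the kernel is $D_8\circ C_4$, the group $\Sigma$ acts faithfully on $l_2$, and $G=D_8$. For $|\Sigma|=3$ we get $A=(D_8\circ C_4)[6]$. For $|\Sigma|=2$ we get $C_4\wr C_2$ or $D_8\circ C_8$, according as $\sigma l=l$ or $\sigma l=-l$.

(b) Suppose that $g$ exchanges the two lines, so $G$ is $C_4$ or $D_8$. Take new coordinates $p,r,u_1,u_2,w_1,w_2$ in which $g$ has weights $\frac14(1,3,2,2,0,0)$. Then
\[
F=u_1(p^2+r^2)+w_1pr+w_1q_1(u)+w_2q_2(u)+c(w).
\]
The sign changes of $x_1,x_2$ and $g$ generate a group $D\cong D_8$. We have $A=D\cdot B$, where $B$ is the central diagonal group of elements that are scalar on $\langle p,r\rangle$. Also $B\cap G=\langle\iota\rangle$. On $B$ we have $\bar u_1=\bar w_1$ and $\bar\chi=\bar u_1+\bar u_2+\bar w_2$.

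By (S2) and (S3), $F$ contains one of the sets $\{w_2^3,w_2u_2^2\}$, $\{w_2^3,w_1u_2^2\}$, $\{w_1w_2^2,w_2u_2^2\}$. It also contains one of $w_2u_1^2$, $w_1u_1u_2$, $w_2u_1u_2$. Otherwise it would contain $w_1u_1^2$ by (S2). It would then have the form \eqref{eq:V} with all $\ell_i=w_1$, and $G$ would contain $A_4$. For the three sets in turn, $\bar\chi$ is killed on $B$ by $2,4,2$ if $w_2u_1^2$ occurs, and by $4,3,3$ if $w_1u_1u_2$ occurs. It vanishes if $w_2u_1u_2$ occurs.

If $\chi(B)=\mu_3$, then $G=C_4$ and $A=D_8[6]$. If $\chi(B)=\mu_4$, take $b\in B$ with $\chi(b)=-1$. Its product with the sign change of $x_1$ lies in $G\setminus\langle g\rangle$. So $G=D_8$ and $b^2=1$, whence $A=D_8\times C_4$.

This completes the proof of Proposition~\ref{prop:upper}.

\section{Results and Main Table}

\subsection{Realizing the Pairs}

In Table~\ref{tab:ex} we use the forms $K,q_-,T_0,Y,Z,P,R$ of Section~\ref{sec:norm}, together with
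\[
L_n=\sum_{i\in\ZZ/n}x_i^2x_{i+1},\qquad R'=R+z_1^3+y_1z_2^2+y_2^2z_2 .
\]
The forms $K$ and $q_-$ are those of \S\ref{ss:five} for the subgroup $C_5$, $C_3^2$ or $D_{12}$ in question. The parameter $\varepsilon$ is small and nonzero.

{\small
\begin{longtable}{|c|c|l|c|}
\hline
$G$&$A$&$F$&singularities\\ \hline
$1$&$C_{11}$&$x_0(x_1x_2+x_3x_4+x_5^2)+x_1^2x_5+x_2x_3^2+x_2^2x_4$&$\sA_1+\sD_9$\\
&$C_{13}$&$x_0(x_1x_2+x_3x_4+x_5^2)+x_1^3+x_2^2x_3+x_4^2x_5$&$\sA_1+\sE_8$\\
&$C_{14}$&$x_0(x_1x_2+x_3^2+x_4^2)+x_5^3+x_1x_3x_5+x_2^2x_4$&$2\sA_1+\sA_2+\sA_4$\\
&$C_{17}$&$x_0(x_1x_2+x_3^2)+x_4^2x_5+x_3x_5^2+x_1^2x_4+x_2^3$&$\sD_5$\\
&$C_{20}$&$L_4+x_4^2x_1+x_5^2x_4$&$2\sA_3$\\
&$C_{21}$&$x_0(x_1x_2+x_3x_4)+x_1^3+x_2x_3^2+x_2^2x_4+x_5^3$&$\sA_2+\sD_4$\\
&$C_{22}$&$L_5+x_5^2x_1$&$2\sD_5$\\
&$C_{30}$&$L_4+x_4^2x_1+x_5^3$&$2\sE_6$\\
&$C_{36}$&$L_3+x_3^2x_1+x_4^2x_3+x_5^3$&$2\sA_2$\\ \hline
$C_2$&$G[7]$&$P+z^3+y_1^2y_2+y_2y_3z$&$\sA_1+\sD_7$\\
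&$G[9]$&$P+z^3+y_1^3+y_2y_3z$&$\sA_2+\sD_4$\\
&$G[15]$&$P+z^3+y_1^3+y_2y_3^2$&$\sD_4$\\
&$G[10]$&$R'+y_1y_2z_1$&$\sA_5+2\sE_6$\\
&$G[16]$&$R'+y_1^2z_1$&$2\sE_6$\\
&$G[18]$&$R'+y_1^2y_2$&$2\sA_2+2\sE_6$\\
&$G[24]$&$R'+y_1^3$&$2\sE_6$\\ \hline
$C_3$&$G[9]$&$u_1^3+u_0(v_0w_0+v_1w_1)+v_0^3+v_1^3+w_0^2w_1$&$\sA_2+\sD_4$\\
&$G[12]$&$u_0(u_1^2+v_0w_0)+v_1^3+v_0^2v_1+w_0^3+w_1^3$&$\sD_4$\\
&$S_3[8]$&$u_0u_1^2+Y$&$4\sA_1$\\
&$S_3[30]$&$x_1^3+x_2^3+y_1^3+y_2(y_1y_3+y_4^2)+y_3^2y_4$&$\sD_4$\\ \hline
$V$&$G[8]$&$\sum x_i^2y_i+y_1^2y_2+y_2^2y_3+y_3^3$&$2\sA_3+2\sD_4$\\
&$D_8[8]$&$Z+z(u^2-v^2)$&$\sA_1+4\sA_2+\sA_5$\\
&$D_8[12]$&$Z+(u-v)^3$&$4\sA_2+\sD_4$\\
&$A_4[12]$&$Z+zu^2$&$4\sA_2+\sD_4$\\
&$A_4[18]$&$Z+u^2v$&$5\sA_2$\\ \hline
$C_4$&$G[3]$&$P+z^2y_2+zy_1^2+y_2y_3^2$&$3\sA_3$\\
&$G[5]$&$P+z^3+y_1^2y_2+y_3^2z$&$\sD_4$\\
&$G[8]$&$R+y_1^2z_1+y_2^2z_2+z_1^3+z_1z_2^2$&$2\sA_3$\\
&$D_8[6]$&$u_1(p^2+r^2)+w_1(pr+u_1u_2+w_2^2)+w_2u_2^2$&$5\sA_1+\sA_4$\\
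&$M_{16}$&$R+y_1^2z_1+y_2^2z_2+z_1^3+z_2^3+\varepsilon y_1y_2(z_1-z_2)$&none\\ \hline
$S_3$&$G[4]$&$T_0+u_1^3+v_1^3+w_0^2w_1$&$2\sA_2+\sD_4$\\
&$G[5]$&$T_0+u_1^3+v_1^3+w_0w_1^2$&$\sA_1+2\sA_2$\\
&$G[18]$&$L_3+x_3^2x_1+x_4^3+x_5^3$&$2\sD_4$\\ \hline
$D_8$&$(C_4\wr C_2)[12]$&$R+z_1(y_1^2+y_2^2)+z_1^3+z_2^3$&$2\sA_2$\\
$D_{10}$&$\Hol(5)[4]$&$K+y_1(q_-+y_2^2)$&$6\sA_1$\\
$A_4$&$S_4[12]$&$Z+u^3-v^3$&$4\sA_2$\\
$D_{12}$&$G[12]$&$x_1^3+x_2^3+y_1^3+y_1(y_2^2+y_3^2)+y_2y_4^2$&$2\sD_4$\\
$D_{12}$&$(C_3:D_8)[4]$&$K+y_1(q_-+y_2^2)$&$\sD_4$\\
$A_{3,3}$&$(C_3^2:C_6)[6]$&$\sum u_i^3+u_1v_2v_3+u_2v_1v_3+u_3v_1v_2$&$3\sA_2$\\
$S_4$&$G[4]$&$Z+zuv$&$2\sA_1+4\sA_2$\\
$S_4$&$G[6]$&$x_1x_2x_3+y_1(x_1^2+x_2^2+x_3^2+y_3^2)+y_2^3$&$7\sA_2$\\
$\QD_{16}$&$(C_4\wr C_2)\circ C_8$&$R+z_2(y_1^2+y_2^2)+z_1^3+z_1z_2^2$&$2\sA_2$\\
$S_{3,3}$&$N_{72}[4]$&$K+y_1(q_-+y_2^2)$, for $C_3^2$&$10\sA_1$\\
$T_{48}$&$G[3]$&$P+z^3+y_2(y_1^2+y_3^2)$&$3\sA_2$\\
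$S_5$&$G[3]$&$K+y_1q_-+y_2^3$, for $C_5$&$6\sA_2$\\
$A_6$&$S_6[6]$&$Z+u^3+v^3$&$10\sA_2$\\ \hline
\caption{Basic examples}\label{tab:ex}
\end{longtable}}

\begin{lem}\label{lem:ex}
The cubics in Table~\ref{tab:ex} have the indicated singularities and pairs.
\end{lem}

\begin{proof}
In the rows with six monomials, the exponent vectors are independent. The equations $x_i\partial_iF=0$ then force every monomial to vanish at a singular point, and the singular points can be read off from the derivatives. In the rows containing $Z$, the singular points are the four points on $u=v=z=0$, the singular points of the plane cubic $c$, and two points over each smooth point where a line $\ell_j=0$ is tangent to $c$. For $u_0u_1^2+Y$, they lie on $u_1=0$ and are the four base points of the two conics in $Y$. The rows containing $K$ follow from the factorizations in \S\ref{ss:five}, or have six monomials. The row $M_{16}$ is a small deformation of a smooth cubic. In each case the types follow by completing squares. So all these cubics are stable.

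Let $(A_0,G_0)$ be the indicated pair. The group $A_0$ acts on $X$, either diagonally or as described in Section~\ref{sec:norm}. In the singular rows, the true pair is listed, by Propositions~\ref{prop:cyclic} and~\ref{prop:upper}. It contains $(A_0,G_0)$, so its index is a multiple of $[A_0:G_0]$.

For $G_0=1$, the only larger candidates are $C_{22}\supset C_{11}$ and $S_3[30]\supset C_{30}$. The first is excluded by Proposition~\ref{prop:cyclic}, since $A$ fixes the unique node. For $G_0=C_2$, the only larger candidates are $C_2\times C_{18}$, $S_3\times C_{18}$, $S_3\times C_{24}$ and $A_4[18]$, for the rows of index $9$, $18$ and $24$. The group $C_2\times C_{18}$ does not occur for the form $P+c$. The groups $S_3[30]$, $S_3\times C_{18}$ and $S_3\times C_{24}$ allow only $\sD_4$ singularities, by \S\ref{ss:three}. The group $A_4[18]$ forces $5\sA_2$, by \S\ref{ss:V}. So none of these candidates occurs.

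In every other row, either $(A_0,G_0)$ is maximal among listed pairs, or Section~\ref{sec:norm} shows that $A_0$ is the full normalizer of $G_0$ in $A$. In the second case $G_0$ is self-normalizing in $G$, and $A=A_0$ if $G=G_0$. In particular, if $G_0=C_4$, it is a Sylow subgroup of $G$. Every larger symplectic group with this property has index at most $2$, also for smooth cubics \cite[Table~1]{FZ}. Comparison with the tables leaves only the inclusions
\[
S_3\times C_4\subset S_4\times C_4,\qquad (C_3:D_8)[4]\subset N_{72}[4],\qquad S_4\times C_6\subset S_6[6].
\]
By Section~\ref{sec:norm}, the larger groups force at least $4$, $10$ and $10$ singular points. Our examples have $3$, $1$ and $7$.
\end{proof}

Eleven further pairs are obtained from Lemma~\ref{lem:slice}. Table~\ref{tab:def} gives a row of Table~\ref{tab:ex}, a cubic form, and the stabilizer of its class in the Jacobian ring. In all rows but the last, the span of the orbit of the form meets the Jacobian ideal trivially. One sees this by evaluating at the singular points, or by comparing with the elements $x_i\partial_jF$ of the same weight. So the class and the form have the same stabilizer. In the last row, the class is nonzero at exactly four of the ten singular points. Its stabilizer therefore lies in the maximal subgroup $S_4\times C_6$, where it is defined by $\chi^3=1$.

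{\small
\begin{longtable}{|cc|c|cc|}
\hline
$G$&$A$&form&new $G$&new $A$\\ \hline
$1$&$C_{36}$&$x_1^2x_4$&$1$&$C_9$\\
$C_3$&$S_3[30]$&$x_1y_1^2$&$1$&$C_{15}$\\
$S_3$&$G[4]$&$u_0^2u_1-v_0^2v_1$&$C_3$&$S_3[4]$\\
$V$&$A_4[18]$&$x_1x_2x_3$&$V$&$V\times C_3$\\
$V$&$A_4[12]$&$x_1x_2x_3$&$V$&$A_4$\\
$S_4$&$G[6]$&$x_3^2y_3$&$V$&$D_8[6]$\\
$A_{3,3}$&$(C_3^2:C_6)[6]$&$v_1^3+v_2^3$&$S_3$&$S_3\times C_3$\\
$T_{48}$&$G[3]$&$y_2^3$&$D_8$&$D_8\times C_3$\\
$S_4$&$G[4]$&$z(u^2+v^2)$&$D_8$&$D_8\times C_4$\\
$\QD_{16}$&$(C_4\wr C_2)\circ C_8$&$y_1y_2z_2$&$D_8$&$D_8\circ C_8$\\
$A_6$&$S_6[6]$&$x_1x_2x_3$&$S_4$&$S_4\times C_3$\\ \hline
\caption{Deformations of the basic examples}\label{tab:def}
\end{longtable}}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:index}]
Let $X$ be stable and singular. If $m\le2$, its pair is that of a smooth cubic, by Propositions~\ref{prop:deform}(1) and~\ref{prop:noniso} and \S\ref{ss:heis}. If $m\ge3$, its pair is listed, by Propositions~\ref{prop:cyclic} and~\ref{prop:upper}.

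Conversely, smooth cubics realize $(C_m,1)$ for $m\mid32$ or $m\mid48$, and $(S_3\times C_m,S_3)$ for even $m\mid24$; see \cite{FWZa} and \cite[\S6.2]{FZ}. Every other pair of Table~\ref{tab:main}, apart from the exceptional one, occurs in Table~\ref{tab:ex} or Table~\ref{tab:def}, or is obtained from one of these by Proposition~\ref{prop:deform}(2). All the resulting cubics have at worst simple singularities, since this condition is open.

The exceptional pair is realized in \S\ref{ss:heis}. It does not occur for smooth cubics by \cite{FZ}, nor for diagonal $C_3^2$ by \S\ref{ss:five}. So \S\ref{ss:heis} shows that it forces non-isolated singularities. The corollary follows from the first row of Table~\ref{tab:main}, which contains every index $m\ge3$ that occurs.
\end{proof}

\subsection{Main Table}

Each row of Table~\ref{tab:main} stands for the pairs $(M[m],G)$ with the given values of $m$. The first column is the rank of the coinvariant lattice of $G$ on a smooth cubic. The $73$ pairs with $\rank(S)<15$ include some that also occur for smooth cubics. The $23$ pairs with $\rank(S)\ge15$ occur only for singular cubics. The groups $C_3^2:C_6$ and $C_3^2.C_4$ are subgroups of the Hessian group, and $C_3:D_8$ is the group written $(C_6\times C_2):C_2$ in \cite{FZ}. The asterisk marks the exceptional pair.

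{\small
\begin{longtable}{|c|c|c|l|}
\hline
$\rank(S)$&$G$&$M$&index $m$\\ \hline
$0$&$1$&$G$&$3,\dots,18,\ 20,21,22,24,30,32,36,48$\\ \hline
$8$&$C_2$&$G$&$3,\dots,10,\ 12,15,16,18,24$\\ \hline
$12$&$C_3$&$G$&$3,4,6,9,12$\\
&&$S_3$&$4,6,8,10,30$\\ \hline
$12$&$V$&$G$&$3,4,6,8$\\
&&$D_8$&$4,6,8,12$\\
&&$A_4$&$3,6,12,18$\\ \hline
$14$&$C_4$&$G$&$3,4,5,8$\\
&&$D_8$&$6$\\
&&$M_{16}$&$4$\\ \hline
$14$&$S_3$&$G$&$3,4,5,6,8,12,18,24$\\ \hline\hline
$15$&$D_8$&$G$&$3,4$\\
&&$D_8\circ C_4$&$6$\\
&&$D_8\circ C_8$&$4$\\
&&$C_4\wr C_2$&$4,12$\\ \hline
$16$&$D_{10}$&$\Hol(5)$&$4$\\ \hline
$16$&$A_4$&$G$&$6$\\
&&$S_4$&$4,12$\\ \hline
$16$&$D_{12}$&$G$&$4,12$\\
&&$C_3:D_8$&$4$\\ \hline
$16$&$A_{3,3}$&$C_3^2:C_6$&$6$\\
&&$C_3^2.C_4$&$4^*$\\ \hline
$17$&$S_4$&$G$&$3,4,6$\\ \hline
$18$&$\QD_{16}$&$(C_4\wr C_2)\circ C_8$&$4$\\ \hline
$18$&$S_{3,3}$&$N_{72}$&$4$\\ \hline
$19$&$T_{48}$&$G$&$3$\\ \hline
$19$&$S_5$&$G$&$3$\\ \hline
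$19$&$A_6$&$S_6$&$6$\\ \hline
\caption{The pairs $(\Aut(X),\Aut^s(X))=(M[m],G)$ of Theorem~\ref{thm:main}}\label{tab:main}
\end{longtable}}

\begin{thebibliography}{FWZ26b}

\bibitem[Avi16]{Avi} A.~Avilov, \emph{Automorphisms of singular three-dimensional cubic hypersurfaces}, arXiv:1603.04087.

\bibitem[BH04]{BH} H.-C.~Graf v.~Bothmer and K.~Hulek, \emph{Geometric syzygies of elliptic normal curves and their secant varieties}, Manuscripta Math. \textbf{113} (2004), 35--68.

\bibitem[CMTZ24]{CMTZ} I.~Cheltsov, L.~Marquand, Yu.~Tschinkel and Z.~Zhang, \emph{Equivariant geometry of singular cubic threefolds, II}, arXiv:2405.02744.

\bibitem[CTZ24]{CTZ} I.~Cheltsov, Yu.~Tschinkel and Z.~Zhang, \emph{Equivariant geometry of singular cubic threefolds}, arXiv:2401.10974.

\bibitem[FWZ26a]{FWZa} J.~Fu, S.~Wang and Z.~Zheng, \emph{Non-symplectic indices of automorphism groups of smooth cubic fourfolds}, arXiv:2606.11754.

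\bibitem[FWZ26b]{FWZb} J.~Fu, S.~Wang and Z.~Zheng, \emph{Classification of automorphism groups of smooth cubic threefolds and fourfolds}, arXiv:2609.20403.

\bibitem[FZ26]{FZ} J.~Fu and Z.~Zheng, \emph{Automorphism groups of smooth cubic fourfolds through lattice theory}, arXiv:2609.06683.

\bibitem[GL11]{GL} V.~Gonz\'alez-Aguilera and A.~Liendo, \emph{Automorphisms of prime order of smooth cubic $n$-folds}, Arch. Math. \textbf{97} (2011), 25--37.

\bibitem[HLWZ25]{HLWZ} X.~He, Y.~Li, S.~Wang and Z.~Zheng, \emph{Cubic fourfolds with an order-$7$ automorphism}, arXiv:2509.26359.

\bibitem[Koi25]{Koi} K.~Koike, \emph{Cubic fourfolds with symplectic automorphisms}, J. Algebra (2025); corrigendum (2026).

\bibitem[Laz09]{Laz09} R.~Laza, \emph{The moduli space of cubic fourfolds}, J. Algebraic Geom. \textbf{18} (2009), 511--545.

\bibitem[Laz10]{Laz10} R.~Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. \textbf{172} (2010), 673--711.

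\bibitem[Liu22]{Liu} Y.~Liu, \emph{K-stability of cubic fourfolds}, J. Reine Angew. Math. \textbf{786} (2022), 55--77.

\bibitem[Loo09]{Loo} E.~Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. \textbf{177} (2009), 213--233.

\bibitem[Lun73]{Lun} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem[LZ22]{LZ} R.~Laza and Z.~Zheng, \emph{Automorphisms and periods of cubic fourfolds}, Math. Z. \textbf{300} (2022), 1455--1507.

\bibitem[Voi86]{Voi} C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\PP^5$}, Invent. Math. \textbf{86} (1986), 577--601; erratum, \textbf{172} (2008), 455--458.

\bibitem[YYZ24]{YYZ} S.~Yang, X.~Yu and Z.~Zhu, \emph{Automorphism groups of cubic fivefolds and fourfolds}, J. London Math. Soc. \textbf{110} (2024), e12997.

\bibitem[Zhe22]{Zhe} Z.~Zheng, \emph{On abelian automorphism groups of hypersurfaces}, Israel J. Math. \textbf{247} (2022), 479--498.

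\end{thebibliography}
\end{document}
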